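\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bq}{\mathbb{Q}}
\newcommand{\lasu}{\mathfrak{L}}
\newcommand{\lib}{\mathbb{L}}
\newcommand{\libc}{\widehat{\mathbb{L}}}
\newcommand{\quil}{\mathscr{L}}
\newcommand{\quic}{\mathscr{C}}
\newcommand{\des}{s^{-1}}
\newcommand{\dbar}{\bar d}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\catss}{\mathbf{sset}}
\newcommand{\catcdgl}{\mathbf{cdgl}}

\begin{document}

\title{A short proof of the Lie characterization of the Bousfield-Kan $\bq$-completion}
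\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\'elix, Fuentes and Murillo showed that the realization of the complete Lie model of an arbitrary reduced simplicial set is its Bousfield-Kan $\bq$-completion. We give a short proof, which starts from the definition of the completion and produces a natural comparison. It uses no minimal models, no Sullivan theory and no reduction to the finite type case.
\end{abstract}

\section*{Introduction}

The Bousfield-Kan $\bq$-completion \cite{BK} of a reduced simplicial set $X$ is assembled from simplicial vector spaces. If $\bq X$ denotes the reduced free simplicial vector space on $X$, the completion is the total space
$$
X^\wedge_\bq=\Tot X^\bullet,\qquad X^k=\bq^{k+1}X,
$$
of the cosimplicial resolution obtained by iterating this construction.

A second space is attached to $X$ by Lie theory. Buijs, F\'elix, Murillo and Tanr\'e \cite{BFMT} constructed adjoint model and realization functors
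$$
\xymatrix{\catss_0\ar@<0.75ex>[r]^-{\lasu^a}&\catcdgl_0\ar@<0.75ex>[l]^-{\langle\,\cdot\,\rangle}}
$$
between reduced simplicial sets and connected complete differential graded Lie algebras (cdgl's). The main theorem of F\'elix, Fuentes and Murillo \cite[Theorem 0.1]{FFM} identifies $\langle\lasu^a_X\rangle$ with $X^\wedge_\bq$. We give a new proof of it, in the following form.

\begin{theorem}\label{main}
Let $X$ be any reduced simplicial set. Then the unit $\eta\colon X\to\langle\lasu^a_X\rangle$ is weakly equivalent to the Bousfield-Kan $\bq$-completion $X\to X^\wedge_\bq$. More precisely, there is a commutative square, natural in $X$,
$$
\xymatrix{
X\ar[r]\ar[d]_{\eta}&X^\wedge_\bq\ar[d]^{\simeq}\\
\langle\lasu^a_X\rangle\ar[r]^-{\simeq}&\holim\,\langle\lasu^a_{X^\bullet}\rangle
}
$$
whose right and bottom arrows are weak equivalences.
\end{theorem}

The applications in \cite{FFM} to mapping spaces, nilpotent spaces and $\bq$-good spaces are deduced there from this theorem. For example:

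\begin{corollary}[\cite{FFM}]
The unit $\eta$ is a rational homology equivalence exactly when $X$ is $\bq$-good.\hfill$\square$
\end{corollary}

For $X$ of finite type the identification goes back to \cite[Theorem 11.14]{BFMT}, see also \cite{BFMT2}, and rests on the theorem of Bousfield and Gugenheim on the realization of Sullivan models \cite[Theorem 12.2]{BG}. The only proof for arbitrary $X$ that we know of is the one in \cite{FFM}. Golub \cite{Go} takes the result from there to construct $\bq$-bad spaces. Campos and Fuentes \cite{CF}, who give an unpointed version for curved Lie algebras, also refer to \cite{FFM} for the uncurved statement.

The proof in \cite{FFM} computes the homology of the tower $\langle L/L^n\rangle$, where $L$ is the minimal model of $X$. It uses the finite type theorem to show that $L/L^n$ models its own realization. It then builds bigraded models of these quotients, bounds the weights of their generators, and perturbs both the differentials and the maps between the models. The outcome is that the tower is a $\bq$-tower, so that the tower lemma of Bousfield and Kan applies.

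We bypass that intermediate statement, and never compute the homology of a realization. Each of the two weak equivalences in Theorem \ref{main} has one reason. For the right arrow, the homology of a reduced simplicial vector space is a symmetric coalgebra, and Koszul duality then forces $\eta$ to be a weak equivalence on each $X^k$. For the bottom arrow, the layers of the bracket length filtration of $\lasu^a_X$ depend only on $\bq X$, and the resolution of $X$ splits once $\bq$ is applied to it.

Both ideas have precedents. The filtration argument in the first is a degenerate case of Quillen's spectral sequence from rational homology to rational homotopy \cite{Qu}, and reading the quadratic part of the differential as a diagonal is the point of view of Lawrence and Sullivan \cite{LS}. Playing a tower against a cosimplicial resolution is how Arone and Kankaanrinta \cite{AK} related the Taylor tower of the identity to the Bousfield-Kan completion; Schonsheck \cite{Sc} does the same for structured ring spectra. Our contribution is to see that, together, they prove Theorem \ref{main}.

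\smallskip

Section 1 states all the results that we quote. Section 2 treats the two arrows in turn and then deduces the theorem.

\section{Preliminaries}

Vector spaces, chains and homology are rational, and no finiteness condition is ever imposed. We write $N(X)$ for the normalized chains of a simplicial set and, if $X$ is reduced, $\widetilde N(X)=N(X)/N(*)$.

A cdgl is a differential graded Lie algebra $L$ with a filtration $L=F^1\supset F^2\supset\cdots$ by differential ideals such that $[F^p,F^q]\subset F^{p+q}$ and $L=\varprojlim_n L/F^n$. Morphisms preserve filtrations, and $L$ is \emph{connected} if it is non-negatively graded. We view the free Lie algebra $\lib(V)$ inside the tensor algebra, and denote by $\lib^n(V)\subset V^{\otimes n}$ the span of the brackets of length $n$. The completion $\libc(V)=\prod_{n\ge1}\lib^n(V)$ is filtered by $F^n=\prod_{q\ge n}\lib^q(V)$.

The model of a simplicial set $X$ is a cdgl
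$$
\lasu_X=\bigl(\libc(\des N(X)),d\bigr),\qquad d=d_1+d_2+\cdots,
$$
where the derivation $d_i$ sends generators to brackets of length $i$. The models $\lasu_k=\lasu_{\Delta^k}$ form a cosimplicial cdgl, and the realization of a cdgl $L$ is $\langle L\rangle=\Hom_{\catcdgl}(\lasu_\bullet,L)$. We need the following basic properties \cite[Chapters 6--8]{BFMT}.

\begin{itemize}
\item[(L1)] The derivation $d_1$ is the desuspended boundary operator, and $dv=-\frac12[v,v]$ if $v$ is the generator given by a vertex. For every simplicial map $f$ one has $\lasu_f=\libc(\des N(f))$. (These hold for $\lasu_\bullet$ by construction, and $\lasu_X$ is the colimit of the models of the simplices of $X$.)

\item[(L2)] Realization preserves limits. It takes connected cdgl's to reduced Kan complexes, and surjective morphisms between them to Kan fibrations.

\item[(L3)] Let $L$ be connected and $k\ge1$. A class in $\pi_k\langle L\rangle$ is represented by a morphism $\varphi\colon\lasu_k\to L$ that vanishes on all generators except the top one, $a_{0\dots k}$. The rule $[\varphi]\mapsto[\varphi(a_{0\dots k})]$ is a bijection $\pi_k\langle L\rangle\cong H_{k-1}(L)$ \cite[Theorem 7.18]{BFMT}.
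\end{itemize}

If $X$ is reduced with vertex $a$, then
$$
\lasu^a_X=\lasu_X/(a)=\bigl(\libc(\des\widetilde N(X)),d\bigr)
$$
is connected. The unit $\eta$ sends a simplex $x\colon\Delta^k\to X$ to the composite of $\lasu_x\colon\lasu_k\to\lasu_X$ with the projection onto $\lasu^a_X$.

\medskip

Next come two classical computations. For a graded vector space $P=P_{\ge1}$, let $\Lambda P$ be the free graded commutative algebra on $P$, made into a Hopf algebra by declaring $P$ primitive. For a connected cocommutative graded coalgebra $C$ with reduced diagonal $\overline\Delta$, Quillen's construction is
$$
\quil(C)=\bigl(\lib(\des C_{\ge1}),\dbar\,\bigr),\qquad \dbar\,\des=-(\des\otimes\des)\,\overline\Delta .
$$
The overall sign of $\dbar$ varies in the literature and plays no role here.

\begin{itemize}
\item[(Q1)] If $Y$ is a reduced simplicial vector space and $P=\pi_*Y$, the Hurewicz map extends to an isomorphism of Hopf algebras $\Lambda P\cong H_*(Y)$ \cite[Appendix]{MM}. (Up to weak equivalence $Y$ is a weak product of spaces $K(\bq,k)$, so this amounts to the homology of $K(\bq,k)$ and the K\"unneth formula.)

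\item[(Q2)] The homology of $\quil(\Lambda P)$ is $\des P$. That is, the sequence
$$
0\to\des P\longrightarrow\lib^1(\des\Lambda^+P)\stackrel{\dbar}{\longrightarrow}\lib^2(\des\Lambda^+P)\stackrel{\dbar}{\longrightarrow}\lib^3(\des\Lambda^+P)\stackrel{\dbar}{\longrightarrow}\cdots
$$
is exact. This is Quillen's quasi-isomorphism $\quil\quic(A)\to A$ for the abelian Lie algebra $A=\des P$ with zero differential, whose chain coalgebra $\quic(A)$ is $\Lambda P$. See \cite[Appendix B]{Qu} and \cite[Proposition 2.3]{BFMT}.
\end{itemize}

\medskip

We turn to the completion. For $X$ reduced, $\bq X=\bq[X]/\bq[*]$ is a reduced simplicial vector space whose normalized complex is $\widetilde N(X)$. The functor $\bq$ is a monad on $\catss_0$. Its unit $\phi$ is the inclusion of the generators, and its multiplication $\mu\colon\bq\bq X\to\bq X$ is the \emph{linear} map that evaluates formal sums. The resolution $X=X^{-1}\to X^\bullet$ has $X^k=\bq^{k+1}X$, with cofaces and codegeneracies
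$$
\delta^i=\bq^i\phi\,\bq^{k-i}\colon X^{k-1}\to X^k,\qquad \sigma^i=\bq^i\mu\,\bq^{k-i}\colon X^{k+1}\to X^k,\qquad 0\le i\le k,
$$
and $X^\wedge_\bq=\Tot X^\bullet$ by definition \cite[Chapter I, \S\S2 and 4]{BK}.

A coaugmented cosimplicial object $Z^{-1}\to Z^\bullet$ is \emph{split} if it has extra codegeneracies. These are maps $t\colon Z^{k+1}\to Z^k$, $k\ge-1$, such that
\begin{equation}\label{split}
t\delta^0=\id,\qquad t\sigma^0=tt,\qquad t\delta^{i+1}=\delta^it,\qquad t\sigma^{i+1}=\sigma^it\qquad(i\ge0),
\end{equation}
the coaugmentation being counted as $\delta^0$. Every functor preserves split objects. All our homotopy limits are taken over the cosimplicial indexing category, and have the following standard properties.

\begin{itemize}
\item[(H1)] There is a natural weak equivalence $X^\wedge_\bq\to\holim X^\bullet$ compatible with the maps from $X$ \cite[X.4.10 and XI.4.4]{BK}.

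\item[(H2)] The functor $\holim$ preserves limits. On cosimplicial Kan complexes, it takes levelwise fibrations to fibrations and levelwise weak equivalences to weak equivalences \cite[Chapter XI, \S\S3 and 5]{BK}.

\item[(H3)] If $Z^{-1}\to Z^\bullet$ is a split coaugmented cosimplicial Kan complex, then $Z^{-1}\to\holim Z^\bullet$ is a weak equivalence (the dual of \cite[Lemma 6.1.3.16]{Lu}).
\end{itemize}

\section{The realization of the Lie model is the $\bq$-completion}

Throughout this section $TX=\langle\lasu^a_X\rangle$. By (L1), the layers of the filtration of $\lasu^a_X$ are the chain complexes
\begin{equation}\label{layer}
F^n/F^{n+1}=\bigl(\lib^n(\des\widetilde N(X)),d_1\bigr)
\end{equation}
with zero bracket, and this identification is natural in $X$.

\subsection{The model of a simplicial vector space}

Our first goal is:

\begin{proposition}\label{vector}
If $Y$ is a reduced simplicial vector space, then $\eta\colon Y\to TY$ is a weak equivalence.
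\end{proposition}

It depends on a description of the homology of the layers. Let $X$ be reduced and put $E^n=H(F^n/F^{n+1})$. An element $x\in F^n$ with $dx\in F^{n+1}$ has a class $[x]_n\in E^n$, and the connecting map is
$$
\dbar\colon E^n\longrightarrow E^{n+1},\qquad \dbar\,[x]_n=[dx]_{n+1}.
$$

\begin{lemma}\label{first}
The complex $(\bigoplus_{n\ge1}E^n,\dbar\,)$ is Quillen's construction $\quil(H_*(X))$ on the homology coalgebra of $X$, with $E^n=\lib^n(\des\widetilde H_*(X))$.
\end{lemma}

\begin{proof}
In characteristic zero $\lib^n(V)$ is a natural retract of $V^{\otimes n}$. Hence (\ref{layer}) and the K\"unneth formula identify the Lie algebra $\bigoplus_nE^n$ with $\lib(\des\widetilde H_*(X))$. The map $\dbar$ is the derivation induced by $d_2$, so it remains to compute it on generators.

For an arbitrary simplicial set $S$, use the quadratic part of the differential of $\lasu_S$ to define a map of degree zero
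$$
D\colon N(S)\longrightarrow N(S)\otimes N(S)\qquad\text{by}\qquad d_2\,\des=-(\des\otimes\des)\,D .
$$
It is a chain map because $d_1d_2+d_2d_1=0$, and it is natural in $S$ by (L1). For the generator $v=\des c$ of a vertex $c$ we have $d_2v=-\frac12[v,v]=-v\otimes v$, so $Dc=c\otimes c$. Thus $D$ is a natural diagonal approximation. By acyclic models \cite{EM} it is chain homotopic to the Alexander-Whitney map, and therefore induces the diagonal of $H_*(S)$. Taking $S=X$ and dividing by the vertex gives $\dbar\,\des=-(\des\otimes\des)\overline\Delta$ on $\widetilde H_*(X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vector}]
Write $L=\lasu^a_Y$. By Lemma \ref{first}, (Q1) and (Q2), the sequence
\begin{equation}\label{exact}
0\to\pi_{*+1}Y\stackrel{h}{\longrightarrow}E^1\stackrel{\dbar}{\longrightarrow}E^2\stackrel{\dbar}{\longrightarrow}E^3\stackrel{\dbar}{\longrightarrow}\cdots
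\end{equation}
is exact, where $h$ is the desuspended Hurewicz map. If $y$ is a $k$-simplex of $Y$ with all its faces at the base point, then $\eta(y)$ sends $a_{0\dots k}$ to $\des y$. So, by (L3), $h$ factors as
$$
\pi_{*+1}Y\stackrel{\eta_*}{\longrightarrow}\pi_{*+1}TY\cong H_*(L)\stackrel{q}{\longrightarrow}E^1,\qquad q[z]=[z]_1 .
$$
The image of $q$ lies in $\ker\dbar$, and $h$ is a bijection onto $\ker\dbar$. Hence $\eta_*$ is bijective as soon as $q$ is injective.

Let $z$ be a cycle in $F^n$, with $n\ge2$. Then $\dbar\,[z]_n=0$, so by (\ref{exact}) there is $x\in F^{n-1}$ with $dx\in F^n$ and $[z]_n=[dx]_n$. This means that $z-dx-du\in F^{n+1}$ for some $u\in F^n$. In short,
$$
\text{every cycle $z\in F^n$, $n\ge2$, satisfies $z-dw\in F^{n+1}$ for some $w\in F^{n-1}$.}
$$
Starting from a cycle $z\in F^2$ and iterating, we find $w_m\in F^m$ with $z-d(w_1+\dots+w_m)\in F^{m+2}$ for all $m\ge1$. Since $L$ is complete, the series $\sum_mw_m$ converges and $z=d\bigl(\sum_m w_m\bigr)$. Every class in $\ker q$ is represented by a cycle in $F^2$, so $q$ is injective.

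Thus $\eta$ is a map of reduced Kan complexes which is bijective on all homotopy groups.
\end{proof}

\subsection{The model of the cosimplicial resolution}

The second half of the argument uses nothing about the differential beyond its linear part.

\begin{proposition}\label{descent}
For every reduced simplicial set $X$, the map $TX\to\holim TX^\bullet$ induced by the coaugmentation is a weak equivalence.
\end{proposition}

\begin{proof}
Put $T_nX=\langle\lasu^a_X/F^n\rangle$ and $K_nX=\langle F^n/F^{n+1}\rangle$. By (L2) we have $T_1X=*$, $TX=\varprojlim_nT_nX$, and natural fibration sequences of reduced Kan complexes
$$
K_nX\longrightarrow T_{n+1}X\longrightarrow T_nX .
$$

The coaugmented cosimplicial object $\bq X\to\bq X^\bullet$ is split in the category of reduced simplicial vector spaces, by the linear maps
$$
t=\mu\colon\ \bq X^{k+1}=\bq\bq X^k\longrightarrow\bq X^k .
$$
Indeed, the first two identities in (\ref{split}) are the unit and associativity laws of the monad, and the other two are the naturality of $\mu$. By (\ref{layer}), $K_nX$ is the value at $\bq X$ of a functor defined on reduced simplicial vector spaces: normalize, desuspend, apply $\lib^n$, and realize. So $K_nX\to K_nX^\bullet$ is split as well, and $K_nX\to\holim K_nX^\bullet$ is a weak equivalence by (H3).

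We now show by induction that $T_nX\to\holim T_nX^\bullet$ is a weak equivalence. For $n=1$ both sides are a point. By (H2), the rows of
$$
\xymatrix{
K_nX\ar[r]\ar[d]_{\simeq}&T_{n+1}X\ar[r]\ar[d]&T_nX\ar[d]^{\simeq}\\
\holim K_nX^\bullet\ar[r]&\holim T_{n+1}X^\bullet\ar[r]&\holim T_nX^\bullet
}
$$
are fibration sequences, and the right arrow is a weak equivalence by the inductive hypothesis. The fibre and the base of the lower row are therefore connected, and hence so is its total space. The five lemma then shows that the middle arrow is a weak equivalence.

We have obtained a levelwise weak equivalence between two towers of fibrations of Kan complexes. It induces a weak equivalence of inverse limits, and by (H2) this is the map
$$
TX=\varprojlim_nT_nX\longrightarrow\varprojlim_n\holim T_nX^\bullet=\holim TX^\bullet.\qedhere
$$
\end{proof}

\subsection{Proof of the theorem}

Let $X$ be a reduced simplicial set. By (H1) and the naturality of $\eta$ there is a commutative diagram, natural in $X$,
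$$
\xymatrix{
X\ar[r]\ar[d]_{\eta}&X^\wedge_\bq\ar[r]^-{\simeq}&\holim X^\bullet\ar[d]^{\holim\eta}\\
TX\ar[rr]&&\holim TX^\bullet .
}
$$
Each $X^k$, $k\ge0$, is a reduced simplicial vector space. So $\holim\eta$ is a weak equivalence by Proposition \ref{vector} and (H2). The bottom arrow is a weak equivalence by Proposition \ref{descent}. This proves Theorem \ref{main}.\hfill$\square$

\subsection{A final remark}

If one gives up naturality, the two weak equivalences can be replaced by a single one. The map $X\to X^\wedge_\bq$ is injective, since its composite with the projection onto $X^0=\bq X$ is, and $TX$ is a Kan complex. So in the model category of simplicial sets under $X$, the object $X^\wedge_\bq$ is cofibrant and $TX$ is fibrant. By Theorem \ref{main} they are isomorphic in its homotopy category. Hence there is a weak equivalence $X^\wedge_\bq\to\langle\lasu^a_X\rangle$ whose composite with the completion map is exactly $\eta$.

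\begin{thebibliography}{99}

\bibitem{AK} G. Arone and M. Kankaanrinta, \emph{A functorial model for iterated Snaith splitting with applications to calculus of functors}, in: Stable and unstable homotopy, Fields Inst. Commun. 19, Amer. Math. Soc., 1998, 1--30.

\bibitem{BG} A. K. Bousfield and V. K. A. M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 8 (1976), no. 179.

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BFMT2} U. Buijs, Y. F\'elix, A. Murillo and D. Tanr\'e, \emph{Homotopy theory of complete Lie algebras and Lie models of simplicial sets}, J. Topol. 11 (2018), 799--825.

\bibitem{BFMT} U. Buijs, Y. F\'elix, A. Murillo and D. Tanr\'e, \emph{Lie models in topology}, Progress in Math. 335, Birkh\"auser, 2020.

\bibitem{CF} R. Campos and M. Fuentes, \emph{Free rational homotopy theory via curved Lie algebras and counital $C_\infty$-coalgebras}, arXiv:2612.11622.

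\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{Acyclic models}, Amer. J. Math. 75 (1953), 189--199.

\bibitem{FFM} Y. F\'elix, M. Fuentes and A. Murillo, \emph{A Lie characterization of the Bousfield-Kan $\bq$-completion and $\bq$-good spaces}, arXiv:2407.02812.

\bibitem{Go} N. Golub, \emph{Wedges, rational completion and $\bq$-bad spaces}, arXiv:2610.12255.

\bibitem{LS} R. Lawrence and D. Sullivan, \emph{A formula for topology/deformations and its significance}, Fund. Math. 225 (2014), 229--242.

\bibitem{Lu} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{Qu} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.

\bibitem{Sc} N. Schonsheck, \emph{TQ-completion and the Taylor tower of the identity functor}, arXiv:2011.00570.

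\end{thebibliography}

\end{document}
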